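\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\l}{\langle}
\renewcommand{\r}{\rangle}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\so}{\mathsf{o}}

\begin{document}

\title[Stability of periodic BBM waves]{Spectral stability and modulational instability
in the Benjamin-Bona-Mahony equation at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider all periodic traveling waves of the Benjamin-Bona-Mahony equation, with no
restriction on amplitude or mean. We prove that a wave $u$ of speed $c$ is spectrally stable to
square integrable perturbations if the root mean square of $1+2u-c$ is at most $3|c|$.
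The constant is optimal. We show that, for each elliptic modulus, modulational instability
occurs precisely beyond one critical wave number. Near both ends of the range of the modulus,
this wave number is the exact threshold for spectral stability. In particular, small waves of
wave number $k$ are spectrally stable if and only if $k<\sqrt3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the stability of periodic traveling waves of the Benjamin-Bona-Mahony (BBM)
equation \cite{BBM}
\begin{equation}\label{E:bbm}
u_t-u_{xxt}+u_x+(u^2)_x=0,
\end{equation}
a model for long waves in shallow water. Here $x,t\in\mathbb{R}$, and $u$ is real valued.
A wave is called \emph{spectrally stable} if the $L^2(\mathbb{R})$-spectrum of the linearization
about it, in the frame of the wave, lies on the imaginary axis.

Hur and Pandey derived a modulational instability index for small waves of equations of BBM type.
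Their conclusion for \eqref{E:bbm} is the following.

\begin{theorem}[\cite{HP}]\label{thm:HP}
A $2\pi/k$-periodic traveling wave of \eqref{E:bbm} close enough to zero is unstable to long
wavelength perturbations if $k>\sqrt3$, and it is spectrally stable if $k<2\sqrt{3/5}$.
\end{theorem}

Earlier, Haragus \cite{Haragus} had proved the spectral stability of a family of small waves with
speed $c>1$. At finite amplitude, there are stability results for perturbations of the same period
\cite{ASB,Johnson}. Johnson \cite{Johnson} also obtained a modulational instability index and
evaluated it for long waves. Gavrilyuk, Lin and Shyue \cite{GLS} located the boundary between the
hyperbolic and elliptic regions of Whitham's modulation equations, and Bronski, Hur and Marangell
\cite{BHM} studied the spectrum through a Floquet discriminant and numerical computation.
For the Korteweg-de Vries (KdV) equation, Bottman and Deconinck \cite{BD} used integrability to prove
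that all cnoidal waves are spectrally stable. The BBM equation is not integrable, and we know of no
earlier proof that its waves of general amplitude are stable to square integrable perturbations.

\

Every nonconstant smooth periodic traveling wave of \eqref{E:bbm} is, up to translation, given by
\begin{equation}\label{E:wave}
1+2u=c\,(1+k^2\psi(z)),\qquad z=k(x-ct),
\end{equation}
for some $c\neq0$, $k>0$ and $q=e^{-\tau}\in(0,1)$, where
\begin{equation}\label{def:psi}
\psi(z)=E+\sum_{n\neq0}K_ne^{inz},\qquad K_n=\frac{6n}{\sinh n\tau}.
\end{equation}
We denote the Eisenstein series of weights $2$, $4$, $6$ by $E$, $y^2$, $Z$, with $y>0$:
\[
E=1-24\sum_{n\geq1}\frac{nq^{2n}}{1-q^{2n}},\quad
y^2=1+240\sum_{n\geq1}\frac{n^3q^{2n}}{1-q^{2n}},\quad
Z=1-504\sum_{n\geq1}\frac{n^5q^{2n}}{1-q^{2n}}.
\]
The nome $q$ measures the amplitude. The limit $q\to0$ gives small waves, and $q\to1$ gives trains of
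solitary waves. The number $y=y(q)>1$ is the root mean square of $\psi$.

\begin{theorem}[Spectral stability]\label{thm:stable}
Let $q\in(0,1)$ and $c\neq0$ be arbitrary. The wave \eqref{E:wave} is spectrally stable if
\[
k^2y(q)\leq3,
\]
that is, if the mean of $(1+2u-c)^2$ is at most $9c^2$.
\end{theorem}

Since $y\to1$ as $q\to0$, Theorem~\ref{thm:HP} shows that the constant cannot be increased.

To describe instability, let
\begin{equation}\label{def:const}
\begin{gathered}
V=y^2-E^2,\qquad P=\tfrac25(Ey^2-Z),\qquad H=V/(5P),\\
B=E+Hy^2,\qquad G=1+EH,\qquad A=4y^2B-5P,
\end{gathered}
\end{equation}
and
\begin{equation}\label{def:C}
\begin{split}
C(s,\rho)=As^2(s-\rho)&-\big((P-y^2B)\rho^2+(V+2EB)\rho+3B\big)s\\
&+(\tfrac15V+EB)\rho^2+2B\rho+G.
\end{split}
\end{equation}
Let $\operatorname{ind}(k,q)$ be the discriminant of the cubic $C(\cdot,k^2)$.

\begin{theorem}[Modulational instability index]\label{thm:MI}
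For each $q\in(0,1)$ there is $k_*(q)\geq\sqrt{3/y(q)}$ with the following properties.
\begin{enumerate}
\item If $k>k_*(q)$, then $\operatorname{ind}(k,q)<0$, and \eqref{E:wave} has unstable spectrum at
every sufficiently small nonzero Floquet exponent.
\item If $0<k<k_*(q)$, then $\operatorname{ind}(k,q)>0$, and the spectrum of \eqref{E:wave} at every
sufficiently small Floquet exponent is purely imaginary.
\end{enumerate}
\end{theorem}

\begin{theorem}[Exact threshold]\label{thm:exact}
There exist $0<q_0<q_1<1$ such that, if $q\leq q_0$ or $q\geq q_1$, the wave \eqref{E:wave} is
spectrally stable if and only if $k\leq k_*(q)$. Moreover
\[
k_*^2=3-24q^2+O(q^4)\quad\text{as }q\to0,\qquad
k_*^2y\to5+2\sqrt{10}\quad\text{as }q\to1.
\]
\end{theorem}

We expect that $k=k_*(q)$ is the hyperbolicity boundary of \cite{GLS}, and we do not claim the
curve as new. What Theorem~\ref{thm:MI} adds is a proof, at the level of the spectrum, that
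modulational stability changes exactly once at each amplitude.

The natural conjecture is that spectral stability is equivalent to $k\leq k_*(q)$ for \emph{all} $q$.
We have not been able to prove it. The waves left undecided are those with $q_0<q<q_1$ and
$3/y<k^2\leq k_*^2$, and we do not compute $q_0$ or $q_1$. We also do not treat the general
dispersion symbols of \cite{HP}.

\

The proofs do not follow eigenvalues in the complex plane. We write the spectral problem as a
self-adjoint pencil $L-\alpha J$. Stability follows if the pencil has at most one negative direction
at some $\alpha>0$ and at some $\alpha<0$. This is a form of Krein signature counting; compare
\cite{HK,KM}. For $1\leq k^2y\leq3$ we verify the condition by interpolating between two operators
with explicit null vectors, which turn out to be nonnegative on the same hyperplane. The use of
positivity properties of the Fourier coefficients of the wave is inspired by \cite{AB,AN}.
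For $k^2y\leq1$ we continue from the KdV limit $k=0$, where the squared eigenfunctions of \cite{BD} are
available. A weighted inequality shows that the condition cannot be lost along the way.

Section~\ref{sec:setup} sets up the pencil and proves the two positivity results.
Sections~\ref{sec:MI}, \ref{sec:stable} and \ref{sec:exact} prove Theorems~\ref{thm:MI},
\ref{thm:stable} and \ref{thm:exact}, respectively. Section~\ref{sec:applications} gives applications.

\subsubsection*{Notation}
Let $D=-i\partial_z$ and $\rho=k^2$. We write $\l f\r$ for the mean of a $2\pi$-periodic function and
$\widehat f_n$ for its Fourier coefficients. Let $L^2_\xi$ be the space of locally square integrable
functions with $v(z+2\pi)=e^{2\pi i\xi}v(z)$, with inner product $(v,w)=\l v\bar w\r$, and let $H^1_\xi$
be the corresponding Sobolev space. For a self-adjoint operator $Q$, we write $Q[v]=(Qv,v)$ for its
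form and $n(Q)$ for the number of its negative eigenvalues. A hyperplane is a subspace of codimension
one. To compare different $\xi$, we identify $L^2_\xi$ with $L^2_0$ through the factor $e^{i\xi z}$.
Then $D$ acts on the $n$-th mode as multiplication by $n+\xi$.

\section{Periodic waves and the spectral problem}\label{sec:setup}

\subsection{Periodic traveling waves}
A nonconstant traveling wave has speed $c\neq0$ and satisfies
\begin{equation}\label{E:quad}
c\,u_{xx}+(1-c)u+u^2=\text{constant}.
\end{equation}
If its least period is $2\pi/k$, the substitution \eqref{E:wave} shows that $\psi''+\psi^2/2$ is
constant. Hence, up to translation, $\psi=-12\wp(z+i\tau)$, where $\wp$ is the Weierstrass function with
half periods $\pi$ and $i\tau$. The classical expansions \cite{WW} give \eqref{def:psi} and
\begin{equation}\label{E:psi}
\psi''=\tfrac12(y^2-\psi^2),\qquad 3\psi'^2=-f(\psi),\qquad f(X):=X^3-3y^2X+2Z.
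\end{equation}
The roots of $f$ satisfy
\[
X_3<-y<X_2<y<X_1<2y,
\]
and the range of $\psi$ is $[X_2,X_1]$. Averaging \eqref{E:psi}, and the product of its first equation
with $\psi$, we obtain
\[
\l\psi^2\r=y^2,\qquad \l(\psi-E)^2\r=V>0,\qquad \l\psi'^2\r=P>0.
\]
In particular $|E|<y$. The following estimates are proved in Appendix~\ref{sec:estimates}.

\begin{lemma}\label{lem:const}
For all $q\in(0,1)$,
\begin{enumerate}
\item[(a)] $A,B,G>0$, \ $0<H<1/y$, \ and $AH<4B^2$;
\item[(b)] $6/\tau<y+E<6\coth\tau$;
\item[(c)] $(E-X_3)^2>(X_1-X_3)(X_2-X_3)$.
\end{enumerate}
\end{lemma}

Let $L=D^2-\psi$, the three-gap Lam\'e operator. On $L^2_0$ it has one negative eigenvalue, with an
even eigenfunction, and its kernel is spanned by $\psi'$; see \cite{ABS}, or the list of band edges in
\cite{BHW}. Thus zero is the top of the second band, and by the theory of Hill's equation \cite{MW},
\begin{equation}\label{E:nL}
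L\text{ is invertible on }L^2_\xi\text{ and }n(L)=2\qquad\text{for }0<\xi<1.
\end{equation}
Let $h$ be the even periodic solution of $Lh=1$, and let a dot denote $q^2\,d/d(q^2)$.
Ramanujan's equations \cite{R} state that $\dot E=-V/12$ and $(y^2)^{\textstyle\cdot}=5P/6$.
Differentiating \eqref{E:psi} gives $L\dot\psi=-5P/12$. Therefore $\l h\r=H$. Also, by \eqref{E:psi},
on even periodic functions
\begin{equation}\label{E:inverse}
L^{-1}\psi=-1,\qquad L^{-1}\psi''=\psi+y^2h.
\end{equation}

\subsection{A criterion for stability}
We linearize \eqref{E:bbm} about \eqref{E:wave} and seek solutions $e^{\lambda t}v(z)$.
With $\lambda=ick^3\alpha$, the result is
\[
DLv=\alpha(1+\rho D^2)v.
\]
By Floquet theory, the $L^2(\mathbb{R})$-spectrum is the union over $\xi\in[0,1)$ of the eigenvalues
on $L^2_\xi$. These are isolated and depend continuously on $\xi$ and $\rho$. So the wave is spectrally
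stable if and only if, for each $\xi\in(0,1)$, the operator
\[
T(\xi,\alpha,\rho):=L-\alpha J\quad\text{on }L^2_\xi,\qquad J:=D^{-1}+\rho D,
\]
has a kernel only for real $\alpha$. The speed $c$ has dropped out. We allow $\rho=0$, which is the
spectral problem for the KdV equation.

For real $\alpha$, let $\nu(\xi,\alpha,\rho)$ be the second eigenvalue of $T$, counted with multiplicity.
Thus $\nu\geq0$ means $n(T)\leq1$. The reflection $z\mapsto-z$ shows that
\begin{equation}\label{E:reflect}
\nu(\xi,-\alpha,\rho)=\nu(1-\xi,\alpha,\rho).
\end{equation}

\begin{lemma}\label{lem:criterion}
Fix $\xi\in(0,1)$ and $\rho\geq0$, and let $\alpha_-<0<\alpha_+$.
\begin{enumerate}
\item[(a)] There is no hyperplane on which both $T(\alpha_-)$ and $T(\alpha_+)$ are nonnegative.
\item[(b)] Suppose that $T(\alpha_0)v=0$ and $J[v]=0$, with $v\neq0$ and $\alpha_0\in\mathbb{C}$.
If $\alpha\neq\alpha_0$ is real and $\nu(\alpha)\geq0$, then $T(\alpha)\geq0$ on $\{w:(Jv,w)=0\}$.
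\item[(c)] If $\nu(\alpha_-)\geq0$ and $\nu(\alpha_+)\geq0$, then $T(\alpha)$ has a kernel only for
real $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is a convex combination of $T(\alpha_\pm)$, part (a) follows from \eqref{E:nL}.

For (b), note that $T(\alpha)v=(\alpha_0-\alpha)Jv\neq0$ and $T(\alpha)[v]=0$. Suppose that
$(Jv,w)=0$ and $T(\alpha)[w]<0$. Choose $w'$ which is $T(\alpha)$-orthogonal to $w$ but not to $v$.
For a suitable small $\epsilon\in\mathbb{C}$, the form $T(\alpha)$ is negative definite on the span of
$w$ and $v+\epsilon w'$. This contradicts $\nu(\alpha)\geq0$.

For (c), if $Lv=\alpha_0Jv$ with $\alpha_0$ not real, then $J[v]=0$. So (b), applied at $\alpha_\pm$,
contradicts (a).
\end{proof}

By \eqref{E:reflect} and Lemma~\ref{lem:criterion}(c), the wave is spectrally stable provided that
\begin{equation}\label{E:S}
\text{for each $\xi\in(0,1)$ there is $\alpha>0$ with }\nu(\xi,\alpha,\rho)\geq0.
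\end{equation}

\subsection{Two positivity results}
For $0\leq\eta<1$, let $Q_\eta=p_\eta(D)-\psi$ on $L^2_0$, where
\[
p_\eta(n)=\frac{n^3+2\eta n^2-\eta y}{n+\eta}\quad(n\neq0),\qquad p_\eta(0)=-y.
\]

\begin{lemma}\label{lem:perron}
Each $Q_\eta$ is nonnegative on the hyperplane
$\mathcal{H}=\{w\in H^1_0:\l(\psi+y)w\r=0\}$.
\end{lemma}

\begin{proof}
Let $g=(D+\eta)(\psi-y)$. Since $\psi^2=y^2+2D^2\psi$, we have
\[
\psi g=(D^3+2\eta D^2-\eta y)(\psi-y).
\]
So $Q_\eta g=0$. Also $g\in\mathcal{H}$, and $\widehat g_n=(n+\eta)K_n$ has the sign of $n$ for $n\neq0$.

Let $d=y+E$. On $\mathcal{H}$ we have $\widehat w_0=-d^{-1}\sum_{n\neq0}K_n\widehat w_n$. Eliminating
$\widehat w_0$ represents $Q_\eta$ by a real symmetric matrix $(S_{ij})_{i,j\neq0}$, which annihilates
$(\widehat g_n)_{n\neq0}$ and has off-diagonal entries
\[
S_{ij}=-K_{i-j}+K_iK_j/d.
\]
We use Lemma~\ref{lem:const}(b) to find their signs. If $i>j\geq1$, then $K_i<K_{i-j}$ and
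$K_j<6/\tau<d$, so $S_{ij}=S_{-i,-j}<0$. If $i,j\geq1$, then
\[
\frac{K_iK_j}{K_{i+j}}=\frac{6ij}{i+j}(\coth i\tau+\coth j\tau)\geq6\coth\tau>d,
\]
because $x\coth\tau x$ increases with $x>0$. So $S_{i,-j}>0$. In all cases
$S_{ij}\widehat g_i\widehat g_j<0$ for $i\neq j$. For trigonometric polynomials $w\in\mathcal{H}$ it
follows that
\[
Q_\eta[w]=-\frac12\sum_{i\neq j}S_{ij}\widehat g_i\widehat g_j
\Big|\frac{\widehat w_i}{\widehat g_i}-\frac{\widehat w_j}{\widehat g_j}\Big|^2\geq0,
\]
and these are dense in $\mathcal{H}$.
\end{proof}

\begin{lemma}\label{lem:segment}
Let $0<\xi<1$ and $1/y\leq\rho\leq3/(y-\xi^2)$. Then $\nu(\xi,\alpha,\rho)\geq0$ for some $\alpha>0$.
At the right endpoint one may take $\alpha=\xi(y-\xi^2)/2$.
\end{lemma}

\begin{proof}
Let $\beta=\rho\alpha$. On the $n$-th mode, $T+\psi$ acts as multiplication by
\begin{equation}\label{def:p}
p(n)=(n+\xi)^2-\beta(n+\xi)-\frac{\alpha}{n+\xi},
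\end{equation}
which is affine in $(\alpha,\beta)$. Direct substitution gives
\[
p(n)=\begin{cases}
n^2-\xi^2&\text{at }(\alpha,\beta)=(0,2\xi),\\
p_\xi(n)+\xi^2&\text{at }(\alpha,\beta)=(\xi(y-\xi^2),\xi),\\
p_\xi(n)+\xi^2n/(n+\xi)&\text{at }(\alpha,\beta)=(\xi y,\xi).
\end{cases}
\]
At the midpoint $(\frac12\xi(y-\xi^2),\frac32\xi)$ of the first two points the terms $\pm\xi^2$ cancel,
and $T\geq\frac12(Q_0+Q_\xi)$. At the third point $T\geq Q_\xi$. By Lemma~\ref{lem:perron},
$T\geq0$ on $\mathcal{H}$ along the segment from the third point to this midpoint.
On that segment, $\beta/\alpha$ runs from $1/y$ to $3/(y-\xi^2)$.
\end{proof}

\begin{lemma}\label{lem:hardy}
If $0<\xi<1$ and $0\neq v\in H^1_\xi$, then $L[v]>y\|v\|^2-y^2\|D^{-1}v\|^2$.
\end{lemma}

\begin{proof}
Let $\phi=D^{-1}v$ and $w=\psi+2y$, so that $w>y$. Let
\[
a=-\frac{\psi'}{w},\qquad b=\frac{(w-y)(w+3y)}{4w}.
\]
Integration by parts gives
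\[
\l|\phi''+a\phi'+b\phi|^2\r=\l|\phi''|^2+(a^2-a'-2b)|\phi'|^2+(b^2+(b'-ab)')|\phi|^2\r.
\]
From \eqref{E:psi} we find $a^2-a'-2b=-(\psi+y)$ and $b'-ab=\psi'(w+y)/(2w)$, and then
\[
r:=y^2-b^2-(b'-ab)'=\frac{(w-3y)^2(w+y)(3w-y)}{16w^2}+\frac{y\psi'^2}{2w^2}>0.
\]
Hence $L[v]-y\|v\|^2+y^2\|\phi\|^2=\l|\phi''+a\phi'+b\phi|^2+r|\phi|^2\r>0$.
\end{proof}

\section{Modulational instability}\label{sec:MI}

\subsection{Small Floquet exponents}
For $s\neq H$, let $\gamma=2s-\rho$ and
\begin{equation}\label{def:Lambda}
\Lambda(s,\rho)=P(5s^2-5s\rho+\rho^2)+V(\rho-s)-(y^2\gamma-E)(B\gamma-G)-\frac{(B\gamma-G)^2}{s-H}.
\end{equation}
Expanding, with the help of $5PH=V$, $HV=B-EG$ and $y^2G=V+EB$, gives
\[
(H-s)\Lambda(s,\rho)=C(s,\rho).
\]

\begin{lemma}\label{lem:expand}
Let $s\in\mathbb{R}\setminus\{0,H\}$. As $\alpha\to0$, the operator $T(s\alpha,\alpha,\rho)$ has exactly
one eigenvalue near zero, namely
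\[
\alpha^2\Lambda(s,\rho)/P+O(\alpha^3),
\]
locally uniformly in $(s,\rho)$. Of the other eigenvalues, one is negative if $s<0$ or $s>H$,
and two are negative if $0<s<H$.

If $s_0\in\mathbb{C}\setminus\{0,H\}$ is a simple root of $C(\cdot,\rho)$, then for small $\xi\neq0$
the operator $T(\xi,\alpha,\rho)$ has a kernel at some $\alpha=\xi/s_0+O(\xi^2)$, which is real if
$s_0$ is real.
\end{lemma}

\begin{proof}
Let $\Pi w=\l w\r$, and let $D^{-1}$ vanish on constants. By \eqref{def:p},
$T=T_0+\alpha T_1+\alpha^2T_2+O(\alpha^3)$ on $L^2_0$, where
\[
T_0=L-\Pi/s,\qquad T_1=\gamma D-D^{-1},\qquad T_2=s(s-\rho)+sD^{-2}.
\]
On odd functions $T_0=L\geq0$, with kernel spanned by $D\psi$. On even functions
\[
T_0^{-1}w=L^{-1}w+\frac{\l hw\r}{s-H}\,h.
\]
As $1/s$ increases, the even part of $T_0$ decreases, and it is singular only at $1/s=1/H$.
This gives the count of negative eigenvalues.

The function $r=T_1D\psi=-\gamma\psi''-(\psi-E)$ is even. So the eigenvalue near zero has no term of
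order $\alpha$, and the coefficient of $\alpha^2$ is $(T_2[D\psi]-T_0^{-1}[r])/P$. Here
$T_2[D\psi]=s(s-\rho)P+sV$. By \eqref{E:inverse}, $L^{-1}r=1-\gamma\psi-(y^2\gamma-E)h$, whence
\[
\l hr\r=G-B\gamma,\qquad L^{-1}[r]=\gamma V-\gamma^2P+(y^2\gamma-E)(B\gamma-G).
\]
This yields \eqref{def:Lambda}.

The expansion is analytic in complex $\alpha$ and $s\notin\{0,H\}$. We set $\alpha=\xi/s$, divide the
eigenvalue by $\xi^2$, and apply the implicit function theorem in $s$ to get the last assertion.
\end{proof}

\subsection{The KdV limit}
The solutions used in the next proof are the squared eigenfunctions of the KdV Lax pair, as in
\cite{BD}. We need more than the stability of cnoidal waves, namely an ordering of their
Floquet exponents.

\begin{lemma}\label{lem:kdv}
For each $\xi\in(0,1)$ there is $\alpha>0$ with $\nu(\xi,\alpha,0)>0$. Moreover $\Lambda(s,0)>0$ for
some $s>H$.
\end{lemma}

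\begin{proof}
Define $\alpha_*>0$ by $27\alpha_*^2=f(-y)$. For $0\leq\alpha\leq\alpha_*$, let $R_1>R_2\geq R_3$ be the
roots of $f(R)=27\alpha^2$. As $\alpha$ increases, $R_1$ increases from $X_1$, while $R_2$ decreases from
$X_2$ to $-y$ and $R_3$ increases from $X_3$ to $-y$. For $\alpha>0$ and $R=R_j$, let
\[
\phi=(R-\psi)e^{i\vartheta},\qquad \vartheta'=\frac{3\alpha}{R-\psi}.
\]
Then $D\phi=(3\alpha+i\psi')e^{i\vartheta}$. Using \eqref{E:psi} and
$9\alpha^2+\psi'^2=\frac13(f(R)-f(\psi))$, one checks that
\begin{equation}\label{E:kdv}
D^3\phi-\psi D\phi=\alpha\phi,\qquad
2\operatorname{Re}(\overline{D\phi}\,D^2\phi)+\alpha|\phi|^2=3\alpha(R^2-y^2).
\end{equation}
So $v=D\phi$ solves $Tv=0$ with Floquet exponent $\l\vartheta'\r$, and
$J[v]=(D\phi,\phi)=3\alpha(R-E)$.

As $\alpha\to0$, the mean $\l\vartheta'\r$ tends to $1,-1,0$ for $j=1,2,3$. Indeed, for $j=1,2$ the
integral concentrates at the extremum where $\psi=X_j$, and there
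$9\alpha^2\sim2|\psi''|\,|R_j-X_j|$. Let $\xi_1=\l\vartheta'\r-1$ for $j=1$, and
$\xi_j=\l\vartheta'\r+1$ for $j=2,3$. Then
\[
\xi_1(0)=\xi_2(0)=0,\qquad \xi_3(0)=1,\qquad \xi_2(\alpha_*)=\xi_3(\alpha_*).
\]
We differentiate $Tv=0$ in $\alpha$ and pair with $v$. By \eqref{E:kdv},
\[
\frac{d\xi_j}{d\alpha}=g(R_j),\qquad
g(R):=\frac{R-E}{R^2-y^2}=\frac1{2y}\Big(\frac{y-E}{R-y}+\frac{y+E}{R+y}\Big).
\]
The function $g$ decreases on each interval of its domain, and $g(R_3)<0<g(R_1)$.
Since $f'(X_j)=3(X_j^2-y^2)$, the inequality $g(X_2)>g(X_1)$ is equivalent to
\[
(E-X_3)\Big(\frac1{X_1-X_3}+\frac1{X_2-X_3}\Big)>2,
\]
which follows from Lemma~\ref{lem:const}(c). Therefore $g(R_2)>g(R_1)>0$, and
\[
0<\xi_1<\xi_2<\xi_3<1\qquad\text{for }0<\alpha<\alpha_*.
\]
These are all the Floquet exponents of the third order equation in \eqref{E:kdv}.

Given $\xi\in(0,1)$, let $\alpha_0\leq\alpha_*$ be the unique value at which $\xi_2$ or $\xi_3$ equals
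$\xi$. For $0<\alpha<\alpha_0$ we have $\xi_2<\xi<\xi_3$. So $T$ is invertible, and $n(T)=2$ by
\eqref{E:nL}. At $\alpha_0$ the kernel is one dimensional. This is clear if $\alpha_0<\alpha_*$.
If it failed at $\alpha_0=\alpha_*$, the monodromy matrix would be diagonalizable, and its eigenvalues
would be Lipschitz in $\alpha$ at $\alpha_*$. But $g(R_2)\to\infty$ there.
On the kernel, $J[v]=3\alpha_0(R-E)<0$ because $R\leq X_2<E$. Hence the second eigenvalue increases
through zero at $\alpha_0$, which proves the first assertion.

It follows that $n(T)=1$ throughout the connected region $\xi_1(\alpha)<\xi<\xi_2(\alpha)$,
$0<\alpha<\alpha_*$. Letting $\alpha\to0$ in Lemma~\ref{lem:expand}, we conclude that every $s\neq H$
between $g(X_1)$ and $g(X_2)$ satisfies $s>H$ and $\Lambda(s,0)\geq0$. Since $\Lambda(\cdot,0)$ has at
most three zeros, the second assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MI}}
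The quadratic part of the polynomial terms in \eqref{def:Lambda} is $-\frac14(A\gamma^2+P\rho^2)$,
which is negative definite. The last term of \eqref{def:Lambda} is nonpositive and concave for $s>H$.
Therefore $\Lambda$ is strictly concave in $(s,\rho)$ on the half plane $s>H$, and
\[
\mathcal{O}=\{(s,\rho):s>H,\ \Lambda(s,\rho)>0\}
\]
is open, convex and bounded. It meets $\{\rho=0\}$ by Lemma~\ref{lem:kdv}, and its closure contains
all points with $s>H$ and $\Lambda\geq0$. We define
\[
k_*^2=\rho_*=\sup\{\rho:(s,\rho)\in\mathcal{O}\}.
\]
Let $\xi\to0$ at the right endpoint in Lemma~\ref{lem:segment}. Since $2/y>H$, Lemma~\ref{lem:expand}
gives $\Lambda(2/y,3/y)\geq0$. Hence $\rho_*\geq3/y>3H$.

Suppose that $\rho>\rho_*$. The roots of $C(\cdot,\rho)$ sum to $\rho$. If all were real, the largest
would exceed $H$ and give a point of $\overline{\mathcal{O}}$, which is impossible. So there is a pair
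of simple nonreal roots, and Lemma~\ref{lem:expand} proves (1).

Suppose that $0\leq\rho<\rho_*$. By convexity there is $s_+>H$ with $\Lambda(s_+,\rho)>0$. We claim that
\begin{equation}\label{E:C0}
C(0,\rho)=H\Lambda(0,\rho)>0.
\end{equation}
If $\rho\leq2H$, then $\rho|E|<2$, and $C(0,\rho)=\frac15V\rho^2+B\rho(2+E\rho)+G>0$.
In general, \eqref{def:C} and \eqref{def:Lambda} give
\begin{equation}\label{E:partial}
\Lambda(s,\rho)=\Lambda(0,\rho)-As(s-\rho+H)-\frac{\Omega}{H}-\frac{\Omega}{s-H},
\qquad\Omega:=(B(\rho-2H)+G)^2.
\end{equation}
For $\rho>2H$ and $s>H$, it follows from Lemma~\ref{lem:const}(a) that
\[
\Lambda(s,\rho)-\Lambda(0,\rho)\leq\frac{s}{s-H}\Big(\frac A4(\rho-2H)^2-\frac\Omega H\Big)<0.
\]
Taking $s=s_+$ proves \eqref{E:C0}.

Since $C(0,\rho)>0>C(s_+,\rho)$, the cubic has three distinct real roots. Moreover $\Lambda(s_-,\rho)>0$
for small $s_-<0$. By Lemma~\ref{lem:expand},
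\begin{equation}\label{E:ends}
\nu(\xi,\xi/s_\pm,\rho)>0\qquad\text{for small }\xi\neq0,
\end{equation}
locally uniformly in $\rho$. Lemma~\ref{lem:criterion}(c) proves (2) for $\xi\neq0$, and the case
$\xi=0$ follows by continuity. \qed

\section{Spectral stability}\label{sec:stable}

We prove Theorem~\ref{thm:stable}. Lemma~\ref{lem:segment} gives \eqref{E:S} for $1/y\leq\rho\leq3/y$.
It remains to show that
\[
\Theta(\xi,\rho):=\max_{\alpha\geq0}\nu(\xi,\alpha,\rho)>0\qquad\text{for }0<\xi<1,\quad0\leq\rho\leq1/y.
\]
Testing $T$ on the modes $n=0,1$ shows that $\nu\to-\infty$ as $\alpha\to\infty$, locally uniformly.
So the maximum exists and is continuous. By \eqref{E:ends}, $\Theta>0$ for $\xi$ near $0$ or $1$,
uniformly in $\rho\in[0,1/y]$. By Lemma~\ref{lem:kdv}, $\Theta>0$ for $\rho=0$.

Suppose that the assertion fails. Then there is a least $\rho_c\in(0,1/y]$ at which it fails. We have
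$\Theta(\cdot,\rho_c)\geq0$, and $\Theta(\xi_c,\rho_c)=0$ for some $\xi_c\in(0,1)$. We shall produce a
failure at a smaller $\rho$.

Fix $(\xi,\rho)=(\xi_c,\rho_c)$ for the moment. Choose $\alpha_c>0$ with $\nu(\alpha_c)=0$ and, using
\eqref{E:reflect}, choose $\alpha_-<0$ with $\nu(\alpha_-)\geq0$. By Lemma~\ref{lem:criterion}(a),
$T(\alpha_c)$ is not nonnegative, so $n(T(\alpha_c))=1$. If $J$ were definite on $\ker T(\alpha_c)$,
then $\nu$ would be positive on one side of $\alpha_c$. Hence the kernel contains $v\neq0$ with
\[
J[v]=L[v]=0.
\]
By Lemma~\ref{lem:criterion}(b), $T(\alpha_-)\geq0$ on $\{w:(Jv,w)=0\}$. Parts (a) and (b) of that lemma
then have two consequences:
\begin{itemize}
\item $\nu(\alpha)<0$ for all $\alpha\geq0$ other than $\alpha_c$;
\item there is $w$ with $(Jv,w)=0$ and $T(\alpha_c)[w]<0$.
\end{itemize}

For small $\epsilon\geq0$, let
\[
T_\epsilon(\alpha)=T(\xi_c-\epsilon/2,\ \alpha,\ \rho_c-\epsilon/\alpha_c).
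\]
By \eqref{def:p}, $\partial_\epsilon T_\epsilon(\alpha_c)=\frac12\alpha_c(\rho_c-D^{-2})$ at $\epsilon=0$.
Since $L[v]=0$ and $\rho_c\leq1/y$, Lemma~\ref{lem:hardy} gives
\[
\rho_c\|v\|^2-\|D^{-1}v\|^2<0.
\]
Moreover $T_0(\alpha)v=(\alpha_c-\alpha)Jv$ is orthogonal to $v$ and $w$ for every $\alpha$.
Consequently there is $\delta>0$ such that, for $|\alpha-\alpha_c|\leq\delta$ and small $\epsilon>0$,
\[
T_\epsilon(\alpha)[v]\leq-\delta\epsilon,\qquad
(T_\epsilon(\alpha)v,w)=O(\epsilon),\qquad
T_\epsilon(\alpha)[w]\leq-\delta.
\]
Thus $T_\epsilon(\alpha)$ is negative definite on the span of $v$ and $w$. For the remaining
$\alpha\geq0$, the inequality $\nu<0$ persists for small $\epsilon$ by compactness. Therefore
\[
\Theta(\xi_c-\epsilon/2,\rho_c-\epsilon/\alpha_c)<0,
\]
which contradicts the minimality of $\rho_c$. This proves Theorem~\ref{thm:stable}. \qed

\section{The exact threshold}\label{sec:exact}

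We prove Theorem~\ref{thm:exact}. In view of Theorems~\ref{thm:stable} and \ref{thm:MI}, it suffices to
find the asymptotics of $\rho_*$ and to verify \eqref{E:S} for $3/y\leq\rho<\rho_*$.
Stability at $\rho=\rho_*$ then follows, because a nonreal eigenvalue persists under a small change
of $\rho$.

\subsection{Small amplitudes}
Write $\alpha=\sigma\xi$, $\rho=b/\sigma$ and $\zeta=\xi^2$. Let $(\sigma,b,\xi,q)$ be near
$(\frac12,\frac32,0,0)$. On the modes $n\neq\pm1$, the operator $T$ is invertible and has one negative
direction. Its Schur complement in the basis $(e^{iz}\pm e^{-iz})/\sqrt2$ has the form
\[
\begin{pmatrix}\se&\xi\sm\\ \xi\sm&\zeta\so\end{pmatrix},
\]
where $\se,\sm,\so$ are real analytic in $(\sigma,b,\zeta,q^2)$. The parity in $\xi$ comes from
$z\mapsto-z$. The parity in $q$ comes from $z\mapsto z+\pi$, and the factor $\zeta$ from $L\psi'=0$.
Thus $\nu>0$ if $\se>0$ and $\se\so>\sm^2$. At $\zeta=0$ and $q>0$, the quantity $\so-\sm^2/\se$ is a
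positive multiple of $\Lambda(1/\sigma,\rho)$, since both give the leading term of the small eigenvalue.

To order $q^2$ we have $E=1-24q^2$, $K_1^2=144q^2$ and $K_2=24q^2$. To the same order, the diagonal and
off-diagonal entries of the Schur complement in the basis $e^{\pm iz}$ are
\[
p(\pm1)-E-\frac{K_1^2}{p(0)-1}-\frac{K_1^2}{p(\pm2)-1}\qquad\text{and}\qquad-K_2-\frac{K_1^2}{p(0)-1},
\]
with $p$ as in \eqref{def:p}. At $(\sigma,b)=(\frac12,\frac32)$,
\[
p(0)-1=-\tfrac32+O(\zeta),\qquad p(\pm2)-1=3\pm\tfrac34\xi-\tfrac38\zeta+O(\xi^3).
\]
With $r=|\sigma-\frac12|+|b-\frac32|+\zeta+q^2$, we obtain
\begin{align*}
\so&=1-b+\frac{\sigma}{1-\zeta}+q^2(-9+O(r)),\\
\sm&=2-b-\frac{\sigma}{1-\zeta}+q^2(12+O(r)),\\
\se&=\zeta\so+q^2(144+O(r)).
\end{align*}
We may use $(\so,\sm)$ as coordinates in place of $(\sigma,b)$. Then $r$ is comparable to
$|\so|+|\sm|+\zeta+q^2$, and $\rho$ is an analytic function with
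\begin{equation}\label{E:rho}
\rho=3-4\so+2\sm+3\zeta-60q^2+O(r^2).
\end{equation}

As $q\to0$, the coefficients in \eqref{def:Lambda} converge, and
\[
\Lambda\to-\tfrac65(2s-\rho-1)^2\,\frac{s+1}{s-1/5}.
\]
So, for small $q$, the part of $\mathcal{O}$ with $\rho$ near $3$ lies near $s=2$. It is therefore
described by $\se\so>\sm^2$ at $\zeta=0$. There $\so>0$ and $|\sm|\leq13q\sqrt{\so}$. If also
$\rho\geq3/y=3-O(q^2)$, then \eqref{E:rho} forces $r=O(q^2)$. The maximum of
$2\sm-4\sm^2/(144q^2)$ over $\sm$ is $36q^2$. Since $\mathcal{O}$ is convex, we conclude that
\[
\rho_*=3-24q^2+O(q^4).
\]

Now let $3/y\leq\rho<\rho_*$. If $\zeta\geq y-1$, then $\rho<3\leq3/(y-\zeta)$, and
Lemma~\ref{lem:segment} applies. Otherwise $\zeta=O(q^2)$. We start from a point of $\mathcal{O}$ with
the given $\rho$, and increase $\zeta$ from zero while holding $\sm$ and $\rho$ fixed. Along this curve
$r=O(q^2)$, and
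\[
\frac{d\so}{d\zeta}=\frac34+O(q^2),\qquad\frac{d\se}{d\zeta}=O(q^2),\qquad
\frac{d(\se\so)}{d\zeta}=108q^2+O(q^4)>0.
\]
Thus $\se\so>\sm^2$ persists, and \eqref{E:S} holds.

\subsection{Long periods}
Let $\tau\to0$, $\varepsilon=e^{-2\pi^2/\tau}$ and $\delta=(y+E)/y$. We call a quantity
\emph{negligible} if it is $O(\varepsilon^\kappa)$ for some $\kappa>0$. By \eqref{E:modular} below,
$y-\pi^2/\tau^2$ and $Z+y^3$ are negligible, and $\delta\sim6\tau/\pi^2$. Hence $Hy-1+\delta/2$ is
negligible, and
\[
V\sim2\delta y^2,\qquad B\sim\tfrac12\delta y,\qquad G\sim\tfrac32\delta.
\]
By \eqref{E:A} below and $y^6-Z^2\sim1728y^6\varepsilon$, we have $A=\varepsilon^{1+o(1)}$.
For bounded $\rho y$,
\begin{equation}\label{E:C0asym}
C(0,\rho)=\delta\big(-\tfrac1{10}(\rho y)^2+\rho y+\tfrac32+o(1)\big).
\end{equation}
So \eqref{E:C0} gives $\limsup\rho_*y\leq5+2\sqrt{10}<12$.

Let $3\leq\rho y\leq12$, so that $\Omega$ is comparable to $\delta^2$. Let $s_+$ maximize
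$\Lambda(\cdot,\rho)$ on $s>H$. By \eqref{E:partial},
\[
s_+\sim(\Omega/2A)^{1/3}=\varepsilon^{-1/3+o(1)},
\]
and $H\Lambda(s_+,\rho)-C(0,\rho)+\Omega$ is negligible. Together with \eqref{E:C0asym}, this proves
$\rho_*y\to5+2\sqrt{10}$.

Assume now that $3/y\leq\rho<\rho_*$, so that $\Lambda(s_+,\rho)>0$. Define $\alpha_0>0$ and $s_-$ by
\[
s_\pm=\frac\rho3\pm\frac1{\pi\alpha_0}.
\]
By \eqref{E:partial}, $\Lambda(s_-,\rho)-\Lambda(s_+,\rho)\sim2\Omega/s_+$. Thus, for small $\tau$,
\begin{equation}\label{E:Cpm}
C(s_+,\rho)<0,\qquad C(s_-,\rho)\geq\Omega,\qquad(\pi\alpha_0)^3\sim2A/\Omega.
\end{equation}

We use a Floquet discriminant, as in \cite{BHM}. With $v=D\phi$, the equation $Tv=0$ reads
\begin{equation}\label{E:ode}
D^3\phi-\rho\alpha D^2\phi-\psi D\phi-\alpha\phi=0.
\end{equation}
Let $M(\alpha)$ be its monodromy matrix, with eigenvalues $e^{2\pi i\xi_j}$, $j=1,2,3$.
By Liouville's formula we may take $\sum\xi_j=\rho\alpha$. The function
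$F(\alpha)=e^{-2\pi i\rho\alpha/3}\operatorname{tr}M(\alpha)$ is entire, and the reflection
$z\mapsto-z$ shows that changing the sign of $\alpha$ inverts the eigenvalues.
With $\theta=\pi(\xi-\rho\alpha/3)$, it follows that
\[
\Delta:=4\prod_{j=1}^3\sin\pi(\xi-\xi_j)=4\sin^3\theta-a(\alpha)\sin\theta+b(\alpha)\cos\theta,
\]
where
\[
a(\alpha)=3-\frac{F(\alpha)+F(-\alpha)}2,\qquad b(\alpha)=\frac{F(\alpha)-F(-\alpha)}{2i}.
\]
The operator $T$ is invertible wherever $\Delta\neq0$.

The roots of $C(\cdot,\rho)$ are real, simple and different from $0$ and $H$. By
Lemma~\ref{lem:expand}, they are the limits of $\xi_j/\alpha$ as $\alpha\to0$. Hence
$a=a_2\alpha^2+\cdots$ and $b=b_3\alpha^3+\cdots$, where
\begin{equation}\label{E:taylor}
4x^3-a_2x+b_3=\frac{4\pi^3}{A}\,C\Big(\frac\rho3+\frac x\pi,\rho\Big).
\end{equation}
To bound the remainders, write \eqref{E:ode} as $D\Phi=N\Phi$ for $\Phi=(\phi,\sqrt yD\phi,D^2\phi)$.
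For complex $|\alpha|\leq1$,
\[
\tfrac12\|N-N^*\|\leq\frac{|y-\psi|}{2\sqrt y}+O(1)\leq\sqrt y+O(1).
\]
So $F=O(e^{2\pi\sqrt y})=O(1/\varepsilon)$ on the unit disk. By Cauchy's estimates, for
$|\alpha|\leq1/2$,
\[
a=a_2\alpha^2+O(\alpha^4/\varepsilon),\qquad b=b_3\alpha^3+O(\alpha^5/\varepsilon).
\]

Consider the path
\[
\alpha=\alpha_0\sin\theta,\qquad\xi=\frac\theta\pi+\frac{\rho\alpha}3,\qquad0<\theta<\pi,
\]
along which $\xi$ increases from $0$ to $1$. On it,
\[
\frac{\Delta}{\sin^3\theta}=\frac{1+\cos\theta}2\Delta_++\frac{1-\cos\theta}2\Delta_-
+O\Big(\frac{\alpha_0^4}{\varepsilon}\sin^2\theta\Big),
\]
where $\Delta_\pm=\pm4(\pi\alpha_0)^3C(s_\pm,\rho)/A$ by \eqref{E:taylor}. By \eqref{E:Cpm},
$\Delta_+<0$ and $\Delta_-\leq-4$. Also $\alpha_0^4/\varepsilon=\varepsilon^{1/3+o(1)}$ and
$2(1-\cos\theta)\geq\sin^2\theta$. Hence $\Delta<0$ on the whole path if $\tau$ is small, uniformly
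in $\rho$.

As $\theta\to0$ we have $\xi/\alpha\to s_+$, so $\nu>0$ at the start of the path by
Lemma~\ref{lem:expand}. Since $T$ stays invertible, $\nu>0$ throughout. This proves \eqref{E:S},
and with it Theorem~\ref{thm:exact}. \qed

\section{Applications}\label{sec:applications}

\subsection{Small waves}
For fixed $k$, the waves in Theorem~\ref{thm:HP} are those of \eqref{E:wave} with $q$ small and $c$ near
$1/(1+k^2)$. Since $y\to1$ as $q\to0$, and $k_*<\sqrt3$ for small $q$, Theorems~\ref{thm:stable} and
\ref{thm:exact} classify them completely.

\begin{corollary}[Small waves of the BBM equation]
Fix $k>0$. For all sufficiently small $q$ and all $c\neq0$, the wave \eqref{E:wave} is spectrally stable
if $k<\sqrt3$ and spectrally unstable if $k\geq\sqrt3$.
\end{corollary}

This settles the range $2\sqrt{3/5}\leq k\leq\sqrt3$ left open in \cite{HP}. Its interior could also be
reached by an analysis of eigenvalue collisions, like that in \cite{FGL} for the modified Camassa-Holm
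equation. At $k=\sqrt3$ the index of \cite{HP} vanishes. This value is grouped there with the
modulationally stable ones, but the term $-24q^2$ in Theorem~\ref{thm:exact} shows that it is unstable.

\subsection{Waves with zero constant of integration}
The most studied periodic waves are those for which the constant in \eqref{E:quad} vanishes.
Comparing \eqref{E:quad} with \eqref{E:psi} gives $k^2y=|1-1/c|$ for them.

\begin{corollary}[Stability at all amplitudes]
Every nonconstant periodic solution of $c\,u_{xx}+(1-c)u+u^2=0$ with $c\geq1/4$ or $c\leq-1/2$ is a
spectrally stable traveling wave of \eqref{E:bbm}. For every other $c\neq0$, the solutions of
sufficiently small amplitude are spectrally unstable.
\end{corollary}

In particular, the stability proved in \cite{Haragus} for small waves of \eqref{E:bbm} with $c>1$ holds
along the whole family, up to the solitary wave. For $c<0$, the limit $5+2\sqrt{10}$ in
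Theorem~\ref{thm:exact} corresponds to $c=(2-\sqrt{10})/12$. This should be compared with the critical
speed which separates stable from unstable negative solitary waves \cite{KN}.

\begin{appendix}

\section{Proof of Lemma~\ref{lem:const}}\label{sec:estimates}

(a) Substituting \eqref{def:const} gives
\begin{equation}\label{E:A}
A=\frac{4(y^6-Z^2)}{5P},
\end{equation}
which is positive because $f$ has three distinct real roots. Hence $4y^2B=A+5P>0$.

Let $g=\psi+y>0$. By \eqref{E:psi},
\[
g''=\tfrac12(y-\psi)g,\qquad3g'^2=(2y-\psi)g^2-2(y^3+Z).
\]
Since $\l g''/g\r=\l g'^2/g^2\r$, we obtain $4(y^3+Z)\l g^{-2}\r=y+E$. Jensen's inequality gives
$4(y^3+Z)\leq(y+E)^3$. Therefore
\[
5P=2y^2(y+E)-2(y^3+Z)\geq\tfrac12V(3y+E),
\]
so that $0<H\leq2/(3y+E)<1/y$. In particular $G>0$.

Finally, $4B^2-AH=4EB+V$, which is positive if $E\geq0$. If $E<0$, the bound on $H$ gives
$B\leq(y+E)(2y+E)/(3y+E)$, and then
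\[
4EB+V\geq\frac{3(y+E)^3}{3y+E}>0.
\]

(b) Let a tilde denote the value at the nome $\tilde q=e^{-\pi^2/\tau}$. The modular transformation laws
of the Eisenstein series read
\begin{equation}\label{E:modular}
E=\frac6\tau-\frac{\pi^2}{\tau^2}\tilde E,\qquad y=\frac{\pi^2}{\tau^2}\tilde y,\qquad
Z=-\frac{\pi^6}{\tau^6}\tilde Z.
\end{equation}
Hence $y+E-6/\tau=\pi^2\tau^{-2}(\tilde y-\tilde E)>0$, which is the lower bound.

If $\tau\geq\pi$, then $q^2\leq e^{-2\pi}<0.002$, and the series give $y+E<3<6\coth\tau$.
If $\tau<\pi$, then $\tilde q^2<0.002$, and the series give $\tilde y-\tilde E\leq150\tilde q^2$.
Since $\tau^{-3}e^{-2\pi^2/\tau}$ increases on $(0,\pi]$,
\[
y+E-\frac6\tau\leq\frac{150\pi^2}{\tau^2}e^{-2\pi^2/\tau}<\frac\tau{10}
<\frac{12\tau}{\tau^2+\pi^2}<6\coth\tau-\frac6\tau.
\]
The last inequality follows from the partial fraction expansion of $\coth$.

(c) The formula for translating $\wp$ by a half period gives
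\[
(\psi(z)-X_3)(\psi(z+\pi)-X_3)=(X_1-X_3)(X_2-X_3).
\]
Both factors on the left are positive and have mean $E-X_3$, and they are not identically equal.
Averaging the inequality between their arithmetic and geometric means proves (c). \qed

\end{appendix}

\end{document}
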